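\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Hord}{\mathbf{H}^{\mathrm{ord}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Frac}{\mathrm{Frac}}

\title{Weight one forms in ordinary families: a density argument}
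\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghate and Vatsal that the Hida families with infinitely many classical specializations of weight one are exactly those with complex multiplication.
Like Stubley's proof, ours uses neither the finite image of weight one Galois representations nor the Ramanujan bound in weight one.
It also needs no rigidity theorem for power series, no bound on Hecke fields, and no classification of subgroups of $\PGL_2$.
Hecke's mean square estimate shows that the coefficient $a_\ell$ of a weight one eigenform has absolute value $0$ or $1$ for more than a quarter of the primes.
A Haar measure argument then shows that the Galois representation of the family is induced from a quadratic field.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

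This article gives a short proof of a theorem of Ghate and Vatsal on the weight one members of ordinary families.
Its main point is that the integrality of Hecke eigenvalues and the simplest mean square estimate for cusp forms are all that one has to know about those members.

We begin with the statement.
Let $p$ be an odd prime, $N$ a positive integer prime to $p$, and $\calO$ the ring of integers of a finite extension of $\Q_p$.
Hida's ordinary cuspidal Hecke algebra $\Hord(N;\calO)$ of tame level $N$ is finite and free over $\Lambda=\calO[[1+p\Z_p]]$.
A \emph{component} $\I$ is a quotient of this algebra by a minimal prime.
It has \emph{complex multiplication} (CM) if there is an imaginary quadratic field $E$ such that $T_\ell$ maps to $0$ in $\I$ for all primes $\ell\nmid Np$ inert in $E$.
Equivalently, $\I$ comes from a family of theta series (Proposition~\ref{prop:cm}).
The specializations of $\I$ in weights $k\geq2$ are classical eigenforms, but those in weight one need not be.

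\begin{theorem}[Ghate--Vatsal, cf.\ {\cite[Proposition 14]{GV}}]\label{thm:main}
A component $\I$ of $\Hord(N;\calO)$ has complex multiplication if and only if infinitely many classical eigenforms of weight one occur among its specializations.
\end{theorem}

We know of two earlier proofs.
Ghate and Vatsal start from the theorem of Deligne and Serre \cite{DS} that a weight one eigenform has a Galois representation with finite image.
Using the classification of finite subgroups of $\PGL_2(\C)$, they show that almost all the weight one forms in a family are dihedral; see \cite{BGV,DG,Ozawa} for extensions of this method.
The deduction is brief because most of the work is in the Deligne--Serre theorem.
That theorem requires Rankin's method, congruences with higher weight modulo infinitely many primes $\ell$, a bound for certain subgroups of $\GL_2(\mathbf{F}_\ell)$, and a lift to characteristic zero.

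Stubley \cite{Stubley} found a proof which avoids both finite image and the Ramanujan bound in weight one.
He combines Loxton's theorem on cyclotomic integers \cite{Loxton}, a new rigidity theorem for $p$-adic power series, and an auxiliary Galois representation of large dimension.
These reduce the problem to Hida's characterization of CM families by their Hecke fields \cite{HidaTr}, which in turn uses the Ramanujan bound and large image theorems in higher weight.

The proof below respects Stubley's two restrictions and uses none of the tools just listed.
It shares with both earlier proofs only standard background: the rationality of spaces of cusp forms, the Galois representation of $\I$, the Chebotarev density theorem, and the theory of theta series.

\subsection{Overview of the strategy}\label{sec:strategy}

Our model is a theorem of Thompson: an irreducible character of a finite group is zero or a root of unity on more than a third of the group (see the introduction of \cite{Miller}).
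The reason is that the character has mean square $1$, while by Siegel \cite{Siegel} the conjugates of a totally positive algebraic integer other than $1$ have mean at least $3/2$.

This reasoning needs no finite group.
For a cuspidal eigenform of weight one and character $\epsilon$, the numbers $|a_\ell|^2=a_\ell^2/\epsilon(\ell)$ are totally non-negative algebraic integers, and their mean over the primes is at most $1$ in every complex embedding.
So they must often equal $0$ or $1$.
The theorems of Rankin and Siegel would give density at least $1/3$ at once.
Any constant above $1/4$ is enough for us, and we obtain one directly from Parseval's identity and an auxiliary function of the kind used by Smyth \cite{Smyth}.
The idea of applying a mean square bound to all Galois conjugates of a weight one form is due to Deligne and Serre \cite[\S5]{DS}.

Now let $t$ and $d$ be the trace and determinant of the Galois representation of $\I$.
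If $\I$ has infinitely many classical weight one specializations, it follows that $t(t^2-d)$ vanishes on a subset of $G_\Q$ of Haar measure greater than $1/4$.
Inertia at $p$ contains an element which acts by a diagonal matrix of infinite projective order.
Translating by its powers, we find that more than a quarter of $G_\Q$ acts by antidiagonal matrices.
The diagonal and antidiagonal elements then form a subgroup of measure greater than $1/2$, which must be all of $G_\Q$.
This step is an elementary relative of Serre's theorem that a newform of weight $k\geq2$ with $a_\ell=0$ for a positive density of primes has CM \cite[\S7]{Serre}.

\subsection{Outline}\label{sec:outline}

Section~\ref{sec:forms} proves the density statement for a single form.
Section~\ref{sec:families} reviews standard material on families, including the easy direction of Theorem~\ref{thm:main}.
Section~\ref{sec:measure} proves the hard direction.
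Section~\ref{sec:hilbert} notes a limitation of the method.

\subsection{Notation}\label{sec:notation}

We regard $\Qbar$ as a subfield of both $\C$ and $\Qbar_p$, and $\calO$ as a subring of $\Qbar_p$.
The letter $\ell$ denotes a prime, and $\Frob_\ell$ an arithmetic Frobenius element of $G_\Q=\Gal(\Qbar/\Q)$.
We write $I_p\subset D_p$ for inertia and decomposition groups at $p$, and $\mu$ for the Haar measure on $G_\Q$ of total mass $1$.

\section{Modular forms}\label{sec:forms}

In this section $f=\sum a_nq^n$ is a normalized cuspidal eigenform of weight one, with arbitrary level $M$ and character $\epsilon$.
Implied constants may depend on $f$.

\subsection{Galois conjugates}\label{sec:conjugates}

We use two classical facts.
First, the $a_n$ and the values of $\epsilon$ are integers of a number field $K$, and for each embedding $\sigma\colon K\to\C$ the series $f^\sigma=\sum\sigma(a_n)q^n$ is a normalized cuspidal eigenform of weight one, level $M$ and character $\sigma\circ\epsilon$.
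This comes from the $q$-expansion principle and involves no Galois representations \cite[Proposition 2.7]{DS}.
Second, for $\ell\nmid M$ the Petersson adjoint of $T_\ell$ is $\langle\ell\rangle^{-1}T_\ell$ \cite[\S5.5]{DiSh}, so that $\overline{a_\ell}=a_\ell/\epsilon(\ell)$.

For $\ell\nmid M$ put $x_\ell=a_\ell^2/\epsilon(\ell)$.
This is an integer of $K$, and the second fact applied to $f^\sigma$ gives
\begin{equation}\label{eq:conjugates}
\sigma(x_\ell)=|\sigma(a_\ell)|^2\qquad\text{for every }\sigma\colon K\to\C.
\end{equation}

\subsection{Archimedean bounds}\label{sec:arch}

Define constants
\[
c=\frac13+\frac23\log\frac92,\qquad \delta=1-\frac1c.
\]
Since $e^3<2.72^3<81/4$, we have $\log(9/2)>3/2$.
Hence $c>4/3$ and $\delta>1/4$.
For real $x\geq0$ let
\[
w(x)=\max\Bigl\{0,\ c+\frac23\log|x(x-1)|\Bigr\},
\]
with $w(0)=w(1)=0$.

\begin{lemma}\label{lem:calculus}
We have $w(x)\leq x$ for all $x\geq0$.
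\end{lemma}
\begin{proof}
The function $x-\frac23\log|x(x-1)|$ tends to $+\infty$ at $0$, $1$ and $\infty$, and its derivative is $\frac{(3x-1)(x-2)}{3x(x-1)}$.
Its critical values are $c$ at $x=1/3$ and $2-\frac23\log2>c$ at $x=2$.
So it is everywhere at least $c$.
\end{proof}

\begin{lemma}\label{lem:mean}
For $1<s<2$ we have
\[
\sum_\ell w(|a_\ell|^2)\,\ell^{-s}\leq\log\frac1{s-1}+O(1).
\]
\end{lemma}
\begin{proof}
We start with Hecke's estimate.
Since $f$ is a cusp form of weight one, $y|f(x+iy)|^2$ is bounded on the upper half plane.
Parseval's identity at height $y=1/X$ gives
\[
e^{-4\pi}\sum_{n\leq X}|a_n|^2\leq\int_0^1|f(x+i/X)|^2\,dx=O(X).
\]
In particular $|a_\ell|^2=O(\ell)$, so $w_\ell=w(|a_\ell|^2)$ is $O(\log\ell)$.
By Lemma~\ref{lem:calculus}, the multiplicativity of $a_n$, and partial summation,
\[
\prod_\ell(1+w_\ell\ell^{-s})\leq\prod_\ell(1+|a_\ell|^2\ell^{-s})\leq\sum_n|a_n|^2n^{-s}=O\Bigl(\frac1{s-1}\Bigr).
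\]
Take logarithms.
The lemma follows because $v\leq\log(1+v)+v^2$ for $v\geq0$, and $\sum_\ell w_\ell^2\ell^{-2}$ converges.
\end{proof}

\subsection{Eigenvalues of absolute value zero or one}\label{sec:density}

\begin{proposition}\label{prop:density}
The primes $\ell\nmid M$ with $a_\ell\,(a_\ell^2-\epsilon(\ell))=0$ have lower Dirichlet density at least $\delta$.
\end{proposition}
\begin{proof}
Let $S$ be the set of the other primes $\ell\nmid M$.
For $\ell\in S$ the algebraic integer $x_\ell(x_\ell-1)$ is non-zero, so its norm has absolute value at least $1$.
By \eqref{eq:conjugates},
\[
\sum_{\sigma}w(|\sigma(a_\ell)|^2)\geq c\,[K:\Q]+\frac23\log\bigl|\Norm_{K/\Q}\bigl(x_\ell(x_\ell-1)\bigr)\bigr|\geq c\,[K:\Q].
\]
Multiply by $\ell^{-s}$ and sum over $S$.
As $w\geq0$, Lemma~\ref{lem:mean} applied to each $f^\sigma$ yields
\[
c\sum_{\ell\in S}\ell^{-s}\leq\log\frac1{s-1}+O(1).
\]
Thus $S$ has upper Dirichlet density at most $1/c=1-\delta$.
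\end{proof}

\section{Families of modular forms}\label{sec:families}

In this section we fix a component $\I$ and review what we need from Hida theory.
None of it is new.

\subsection{Ordinary families}\label{sec:hida}

Identify $\Lambda$ with $\calO[[T]]$ by sending the group element $1+p$ to $u=1+T$.
For an integer $k\geq1$ and a $p$-power root of unity $\zeta$, let $P_{k,\zeta}\colon\Lambda\to\Qbar_p$ be evaluation at $T=\zeta(1+p)^{k-1}-1$.

Let $R\supseteq\Lambda$ be a domain which is finite over $\Lambda$, for instance $\I$.
It is a compact local ring.
A \emph{point of weight $k$} of $R$ is a ring homomorphism $P\colon R\to\Qbar_p$ extending some $P_{k,\zeta}$.
Since $R$ is finite over $\Lambda$, points are continuous, and each $P_{k,\zeta}$ has a finite, non-zero number of extensions.

\begin{lemma}\label{lem:zeros}
A non-zero element of $R$ vanishes at only finitely many points.
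\end{lemma}
\begin{proof}
It divides a non-zero element of $\Lambda$, namely the constant term of an integral equation of least degree.
By Weierstrass preparation, that element is killed by only finitely many $P_{k,\zeta}$.
\end{proof}

Let $A_n\in\I$ be the image of the $n$-th Hecke operator, and put $\calF=\sum A_nq^n$.
The \emph{specialization} of $\I$ at a point $P$ is $P(\calF)=\sum P(A_n)q^n$.
If $P$ extends $P_{k,\zeta}$ with $k\geq2$ and $\zeta$ of order $p^r$, then $P(\calF)$ is a normalized eigenform in $S_k(\Gamma_1(Np^{r+1}))$, by Hida's control theorem \cite[Theorem 1.2]{HidaGal}.

\subsection{The Galois representation of a family}\label{sec:galois}

Let $\kappa\colon G_\Q\to\Z_p^\times\to1+p\Z_p\to\Lambda^\times$ be the cyclotomic character followed by the natural projection and inclusion.

\begin{theorem}[Hida, Wiles]\label{thm:galois}
There is an absolutely irreducible representation $\rho\colon G_\Q\to\GL_2(\Frac(\I))$, unramified outside $Np$, with the following properties.
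\begin{enumerate}
\item Its trace $t$ and determinant $d$ are continuous maps $G_\Q\to\I$.
For $\ell\nmid Np$ we have $t(\Frob_\ell)=A_\ell$ and $d(\Frob_\ell)=A_\ell^2-A_{\ell^2}$.
\item We have $d=\chi\kappa$ for a Dirichlet character $\chi$ modulo $Np$.
\item The group $D_p$ stabilizes a line, and $I_p$ acts trivially on the quotient by that line.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorem 2.1]{HidaGal} and \cite[Theorems 2.2.1 and 2.2.2]{Wiles}.
\end{proof}

Choose $\tau\in I_p$ at which the cyclotomic character takes the value $1+p$.
It fixes the $Np$-th roots of unity, so $d(\tau)=u$.
It therefore acts by $u$ on the line in (3) and by $1$ on the quotient.
For the rest of the article we fix a basis in which $\rho(D_p)$ is upper triangular and
\[
\rho(\tau)=\begin{pmatrix}u&0\\0&1\end{pmatrix}.
\]
If $\rho(g)$ has diagonal entries $a$ and $b$, then
\begin{equation}\label{eq:translate}
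t(g\tau^n)=au^n+b,\qquad d(g\tau^n)=d(g)u^n.
\end{equation}
Let $G_0$ be the subgroup of $G_\Q$ on which $\rho$ is diagonal, and $G_1$ the subset on which it is antidiagonal.
By \eqref{eq:translate},
\begin{equation}\label{eq:antidiagonal}
G_1=\{g\in G_\Q: t(g)=t(g\tau)=0\}.
\end{equation}
In particular $G_1$ is closed.

\begin{remark}\label{rem:eisenstein}
It makes no difference in Theorem~\ref{thm:main} whether Eisenstein series count as classical eigenforms.
By absolute irreducibility, $\rho(G_\Q)$ spans the full matrix algebra, so $t(ghh')-t(hgh')\neq0$ for some $g,h,h'$.
If $P$ gives the eigenvalues of an Eisenstein series, then $P\circ t$ is a sum of two characters by Chebotarev's theorem, so $P$ kills this element.
By Lemma~\ref{lem:zeros} there are only finitely many such $P$.
\end{remark}

\subsection{Components with complex multiplication}\label{sec:cm}

The next proposition is the usual description of CM families (cf.\ \cite[\S7]{HidaIw}).
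We include a proof in order to cover components which are not new at $N$.
It uses two classical results \cite[Theorem 4.8.2 and \S4.6]{Miyake}.
\begin{itemize}
\item Let $\psi$ be a Hecke character of conductor $\mathfrak{f}$ and infinity type $(k-1,0)$, with $k\geq1$, of an imaginary quadratic field of discriminant $-D$.
If $\psi$ differs from its Galois conjugate, then $\sum_{(\fraka,\mathfrak{f})=1}\psi(\fraka)q^{\Norm(\fraka)}$ is a cuspidal newform of weight $k$ and level $D\,\Norm(\mathfrak{f})$.
\item If a cuspidal eigenform of level $M$ has almost all its eigenvalues in common with a newform $\theta$ of the same weight and of level $M_0$, then $M_0\mid M$, and the eigenform is a linear combination of the $\theta(q^j)$ with $j\mid M/M_0$.
\end{itemize}

\begin{proposition}\label{prop:cm}
Suppose that $t$ vanishes outside $G_E=\Gal(\Qbar/E)$ for some quadratic field $E$.
\begin{enumerate}
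\item The field $E$ is imaginary, and so $\I$ has CM.
\item The series $\calF$ is a finite linear combination of series $\Theta(q^j)$, where $\Theta$ is a family of theta series of $E$.
Its specialization at any point extending $P_{1,\zeta}$ with $\zeta\neq1$ is a classical cuspidal eigenform of weight one.
\end{enumerate}
\end{proposition}
\begin{proof}
As $t(\tau)=u+1\neq0$, we have $\tau\in G_E$.
By \eqref{eq:antidiagonal}, $\rho$ is antidiagonal outside $G_E$.
Hence $\rho|_{G_E}=\mathrm{diag}(\Psi,\Psi')$ for a character $\Psi$ and its Galois conjugate $\Psi'$.
The values of $\Psi$ lie in the normalization $\J$ of $\I$, which is finite over $\Lambda$.
The character is continuous, because $T\Psi(g)=t(g\tau)-t(g)$ and $\J$ is a compact domain.

Since $\rho(D_p)$ is upper triangular, $D_p\subset G_E$.
So $p$ splits as $\frakp\overline{\frakp}$, where $\frakp$ corresponds to $D_p$.
On $I_p$ we have $\Psi=d$ and $\Psi'=1$, so $\Psi$ is unramified at $\overline{\frakp}$.
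As $\J^\times$ has an open pro-$p$ subgroup, local class field theory shows that $\Psi$ has finite order on the inertia groups away from $p$.
Let $\frakm$ be its conductor away from $p$.

By global class field theory, the character of $\calO_{E,\frakp}^\times=\Z_p^\times$ defined by $\Psi$ kills the totally positive units of $E$ which are $1$ modulo $\frakm$.
If $E$ were real, these units would form an infinite subgroup of $\Z_p^\times$, whose closure would be open.
Then $\Psi(\tau)=u$ would have finite order, which it does not.
This proves (1).

Let $-D$ be the discriminant of $E$, and put
\[
N_0=D\,\Norm(\frakm),\qquad \Theta=\sum_{(\fraka,\frakm\frakp)=1}\Psi(\fraka)q^{\Norm(\fraka)}.
\]
Let $P$ be a point of $\J$ extending $P_{k,\zeta}$, with $\zeta$ of order $p^r>1$.
It preserves the orders of roots of unity, so $P\circ\Psi$ still has conductor $\frakm$ away from $p$.
Since $\Psi=\chi\kappa$ on $I_p$, the map $\fraka\mapsto P(\Psi(\fraka))$ is a Hecke character of infinity type $(k-1,0)$ and conductor $\frakm\frakp^{r+1}$.
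This conductor is not Galois stable, so $P(\Theta)$ is a cuspidal newform of weight $k$ and level $N_0p^{r+1}$.

As $\Theta=q+\cdots$, there is a unique expansion $\calF=\sum_{j\geq1}C_j\Theta(q^j)$ with $C_j\in\J$, and it remains unique after applying $P$.
The series $\calF$ and $\Theta$ have the same coefficient at almost every prime.
Taking $k=2$, we find that $N_0\mid N$ and that $P(C_j)=0$ for $j\nmid N/N_0$.
This holds for infinitely many $P$, so Lemma~\ref{lem:zeros} gives
\[
\calF=\sum_{j\mid N/N_0}C_j\Theta(q^j).
\]
Every point of $\I$ extends to $\J$.
Taking $k=1$, we see that $P(\calF)$ is a cusp form of weight one, level $Np^{r+1}$ and character $P\circ d$.
It is an eigenform because the $A_n$ satisfy the Hecke relations.
\end{proof}

\section{Sets of large measure}\label{sec:measure}

In this section we transfer Proposition~\ref{prop:density} from the individual forms to the family, and deduce the main theorem.

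\subsection{Two facts about Haar measure}\label{sec:haar}

\begin{lemma}\label{lem:chebotarev}
Let $Z\subseteq G_\Q$ be closed and stable under conjugation.
If $Z$ contains $\Frob_\ell$ for a set of primes of lower Dirichlet density at least $\delta$, then $\mu(Z)\geq\delta$.
\end{lemma}
\begin{proof}
For each open normal subgroup $U$, Chebotarev's theorem for $G_\Q/U$ gives $\mu(ZU)\geq\delta$.
As $U$ runs through a decreasing sequence with trivial intersection, the sets $ZU$ decrease to $Z$.
\end{proof}

\begin{lemma}\label{lem:fatou}
If $Z_1,Z_2,\ldots\subseteq G_\Q$ each have measure at least $\delta$, then so does the set of elements which lie in $Z_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
That set is the decreasing intersection of the sets $\bigcup_{n\geq m}Z_n$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
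If $\I$ has CM by $E$, then $t$ vanishes outside $G_E$ by continuity and Chebotarev's theorem.
Proposition~\ref{prop:cm}(2) gives a classical weight one specialization for each $\zeta\neq1$, and these have distinct characters.

Conversely, let $P_1,P_2,\ldots$ be distinct points at which $\I$ specializes to classical eigenforms of weight one.
By Remark~\ref{rem:eisenstein} we may take these forms to be cuspidal.
Consider the continuous class function
\[
\Delta=t\,(t^2-d)\colon G_\Q\to\I.
\]

\emph{Step 1: $\Delta$ vanishes on a set of measure at least $\delta$.}
If the form $P_n(\calF)$ has eigenvalues $a_\ell$ and character $\epsilon$, then
\[
P_n(\Delta(\Frob_\ell))=a_\ell\,(a_\ell^2-\epsilon(\ell))
\]
for almost all $\ell$.
By Proposition~\ref{prop:density} and Lemma~\ref{lem:chebotarev}, the zero set $Z_n$ of $P_n\circ\Delta$ has measure at least $\delta$.
If $g\in Z_n$ for infinitely many $n$, then $\Delta(g)=0$ by Lemma~\ref{lem:zeros}.
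By Lemma~\ref{lem:fatou}, the zero set $Z$ of $\Delta$ has measure at least $\delta$.

\emph{Step 2: $\rho$ is antidiagonal on a set of measure at least $\delta$.}
Suppose that $g\in Z\tau^{-n}$ for infinitely many $n\geq1$, and let $a$ and $b$ be the diagonal entries of $\rho(g)$.
By \eqref{eq:translate}, the polynomial
\[
(aX+b)\bigl((aX+b)^2-d(g)X\bigr)=a^3X^3+\cdots+b^3
\]
vanishes at infinitely many of the distinct elements $u^n$ of $\Frac(\I)$.
So $a=b=0$, that is, $g\in G_1$.
Lemma~\ref{lem:fatou}, applied to the translates $Z\tau^{-n}$, gives $\mu(G_1)\geq\delta$.

\emph{Step 3: $\I$ has CM.}
The non-empty closed set $G_1$ is a coset of the diagonal subgroup $G_0$.
So $G_0$ is closed, and $G_0\sqcup G_1$ is a subgroup of measure $2\mu(G_1)\geq2\delta>1/2$.
A proper closed subgroup has measure at most $1/2$, and therefore $G_\Q=G_0\sqcup G_1$.
Thus $G_0=G_E$ for a quadratic field $E$, and $t$ vanishes outside $G_E$.
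By Proposition~\ref{prop:cm}(1), $\I$ has CM.
\end{proof}

\section{Hilbert modular forms of partial weight one}\label{sec:hilbert}

Stubley avoided finite image and the Ramanujan bound in the hope of treating Hilbert modular forms of partial weight one \cite{Stubley}.
Although our proof avoids them too, we make no claim about that case.
For a form whose largest weight is $k>1$, the algebraic integers $|a_{\mathfrak{l}}|^2$ have average size $\Norm(\mathfrak{l})^{k-1}$.
Rescaling them to have mean $1$ introduces denominators, and the norm inequality in Proposition~\ref{prop:density} is lost.

\end{document}
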